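# Short proofs of the renorming theorems for trees

Claude

*Autonomous unpublished manuscript*

## Introduction

There are few classes of non-separable Banach spaces for which one can say exactly when a norm with a prescribed geometrical property exists. One such class consists of the spaces $C_0(\Upsilon)$, where $\Upsilon$ is a tree. Haydon [7] characterized, in terms of increasing real functions on $\Upsilon$, the existence of locally uniformly convex, strictly convex, Kadec and Fréchet-smooth renormings. We prove this classification again, including all the equivalences in Theorems 4.1, 5.1, 6.1 and 8.1 of [7].

Two implications account for most of the original difficulty. The first is the construction of a Kadec norm, which in [7] uses six families of seminorms defined by simultaneous recursion, followed by a long induction. The second is the extraction of an increasing function from a Fréchet-smooth norm. Later papers such as [1] and [10] quote these results, and we know of no other proof of either.

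Our main tool is an explicit norm $N$, defined on every tree by a formula resembling total variation. Its properties follow from a single perturbation lemma. Adding one term to $N$ gives the Kadec norm. Adding any strictly convex norm to $N$ gives a midpoint locally uniformly convex norm, so that a second construction of [7] also becomes unnecessary. For Fréchet-smooth norms we use a countable family of antichains in place of an iterated system of weights, and differentiability is used just once. The remaining constructions, of locally uniformly convex and $C^\infty$ norms, are short enough to include. The only renorming theorem we assume is that $c_0(I)$ has an equivalent locally uniformly convex norm.

The norm $N$ has a precursor for compact totally ordered spaces, where Kadec renormability is due to Haydon, Jayne, Namioka and Rogers [8]. The idea of using $n$-point variations whose increments in $n$ become small can be found in the extension of that result by Burke, Kubiś and Todorčević [3, Section 3]. From [7] we retain the $\mu$-functions and operators of Section 3, together with their elementary consequences. Other borrowings are noted where they occur.

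## 1. Preliminaries about norms and trees

A norm is *locally uniformly convex* (LUR) if $2\|f\|^2+2\|f_k\|^2-\|f+f_k\|^2\to0$ implies $f_k\to f$ in norm, and *weakly LUR* if it implies $f_k\to f$ weakly. It is *midpoint locally uniformly convex* (MLUR) if $\|f\pm h_k\|\to\|f\|$ implies $h_k\to0$. It is *Kadec* if the weak and norm topologies agree on its unit sphere. Equivalently, a net converges to $f$ in norm whenever it does so weakly and its norms tend to $\|f\|$. Every LUR norm is Kadec.

We use three standard facts.

- For every set $I$, Day's norm $\|\cdot\|_{\rm Day}$ is an equivalent LUR norm on $c_0(I)$ [4, Section II.7].
- (Stone–Weierstrass.) Let $A$ be a subalgebra of the real space $C_0(\Omega)$, with $\Omega$ locally compact. A function in $C_0(\Omega)$ belongs to $\overline A$ if it vanishes at the common zeros of $A$ and takes equal values at any two points not separated by $A$.
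- A bounded sequence in a Banach space is relatively compact if, for each $\epsilon>0$, it is eventually within $\epsilon$ of some finite-dimensional subspace.

A *tree* is a partially ordered set $(\Upsilon,\preceq)$ in which the predecessors of each point are well-ordered. We adjoin a least element $0$ and a greatest element $\infty$, use interval notation, and put $f(\infty)=0$ for functions on $\Upsilon$. For $t\in\Upsilon\cup\{0\}$, let $t^+$ be the set of immediate successors of $t$. The union of these sets is $\Upsilon^+$, and $v^-$ is the immediate predecessor of $v\in\Upsilon^+$. The other points of $\Upsilon$ are *limit points*.

As in [7], trees are Hausdorff, meaning that a limit point is determined by its strict predecessors. The intervals $(s,t]$ are then compact open sets forming a base for a locally compact topology. Each $[t,\infty)$ is closed. Every non-empty compact set has a maximal element, since it is covered by finitely many intervals $(0,t]$ with $t$ in the set. Any two points have a greatest lower bound $s\wedge t$ in $\Upsilon\cup\{0\}$, and every finite set is contained in a finite set closed under $\wedge$.

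Throughout, $X=C_0(\Upsilon)$ and $e_t=\mathbf 1_{(0,t]}$, with $e_0=0$. Since $e_se_t=e_{s\wedge t}$, the Stone–Weierstrass theorem shows that the $e_t$ span a dense subspace of $X$.

Let $\rho:\Upsilon\to\mathbb R$ be increasing, in the non-strict sense. A point $u$ is *bad* for $\rho$ if $\rho(v_n)\to\rho(u)$ for some sequence of distinct points $v_n\in u^+$, and *good* otherwise. A non-empty set $T$ is *ever-branching* if $T\cap[t,\infty)$ contains two incomparable points for each $t\in T$. The classification involves three conditions.

**(a)** $\rho$ has no bad points.

**(b)** $\rho$ is constant on no ever-branching set.

**(c)** For each $s\in\Upsilon$, at most one bad point $u\succeq s$ has $\rho(u)=\rho(s)$.

## 2. A variation norm

In this section the tree is arbitrary. For a finitely supported function $\xi:\Upsilon\to\mathbb R$, write $\langle\xi,f\rangle=\sum_t\xi(t)f(t)$. Let $K_n$ be the set of such $\xi$ satisfying
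$$\|\xi\|_1\le n,\qquad |\langle\xi,e_u\rangle|\le1\quad(u\in\Upsilon),$$
and define
$$q_n(f)=\sup_{\xi\in K_n}\langle\xi,f\rangle,\qquad N(f)=\sum_{n=1}^\infty2^{-n}q_n(f).$$
The $q_n$ form an increasing sequence of norms with $\|f\|_\infty\le q_n(f)\le n\|f\|_\infty$, so $N$ is an equivalent norm on $X$. Since $q_n(e_u)\le1$, uniform approximation gives $q_n(f)/n\to0$ for every $f\in X$. Consequently
$$\inf_n\bigl(q_{n+4}(f)-q_n(f)\bigr)=0.\tag{2.1}$$
Thus we can almost norm $f$ by a functional which still has room for four more unit masses. The next lemma uses that room.

**Lemma 2.1.** *Let $f\in X$ and $\epsilon>0$. There exist $m\in\mathbb N$, $\xi\in K_m$, a finite set $D\subseteq\Upsilon\cup\{0\}$ and a bounded finite-rank operator $P$ on $X$ with the following properties. If*
$$Qg=g-Pg,\qquad \gamma(g)=q_m(g)-\langle\xi,g\rangle\ge0,$$
*then $\gamma(f)<\epsilon$ and $\|Qf\|_\infty<\epsilon$, and for all $g,h\in X$:*

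1. $\|Qg\|_\infty\le\gamma(g)+\sup\{|Qg(v)|:v\in d^+,\ d\in D\}$;
2. $\|Qh\|_\infty\le\gamma(g+h)+\gamma(g-h)+\|Qg\|_\infty$.

*Proof.* By (2.1), choose $n$ and $\xi\in K_n$ with $\langle\xi,f\rangle>q_{n+4}(f)-\epsilon$, and put $m=n+4$. Choose a finite $\wedge$-closed set $D$, containing $0$ and the support of $\xi$, such that $f$ is at distance less than $\epsilon/2$ from $\operatorname{span}\{e_d:d\in D\}$.

For $t\in\Upsilon$, let $t'$ be the least element of $D\cap[t,\infty)$, or $\infty$ if this set is empty. Define $Pg(t)=g(t')$. Thus $Pg$ equals $g(d)$ on $(c,d]$ whenever $c\prec d$ are consecutive in $D$, and vanishes elsewhere. So $P$ is a finite-rank operator on $X$ of norm at most one. It fixes $e_d$ for $d\in D$, whence $\|Qf\|_\infty<\epsilon$.

We have $Qg(t)=\langle\beta_t,g\rangle$, where $\beta_t=\mathbf 1_{\{t\}}-\mathbf 1_{\{t'\}}$ and the second term is omitted if $t'=\infty$. The function $u\mapsto\langle\beta_t,e_u\rangle$ is the indicator of
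$$W_t=\{u\succeq t:[t,u]\cap D=\emptyset\}.$$

Since $Qg$ vanishes on $D\cap\Upsilon$, we need only consider $t\notin D$. Let $d$ be the greatest element of $D$ below $t$, and let $v$ be the element of $d^+$ with $v\preceq t$. Then $W_t\subseteq W_v$, and $\langle\xi,e_u\rangle=\langle\xi,e_d\rangle$ for all $u\in W_v$. Choose $\sigma=\pm1$ with $\sigma\langle\xi,e_d\rangle\le0$.

Both $\xi+\sigma\beta_t$ and $\xi+\sigma(\beta_v-\beta_t)$ belong to $K_m$. Indeed, each perturbation adds at most $4$ to the $\ell_1$-norm. It changes $\langle\xi,e_u\rangle$ only for certain $u\in W_v$, where the new value is $\langle\xi,e_d\rangle+\sigma\in[-1,1]$. Evaluating these two functionals at any $g\in X$ gives
$$\sigma Qg(v)-\gamma(g)\le\sigma Qg(t)\le\gamma(g).$$
This proves (1). The right-hand inequality, applied to $g+h$ and $g-h$, proves (2). ∎

**Proposition 2.2.** *Let $f\in X$.*

1. *Suppose that a net $(f_\alpha)$ converges to $f$ weakly, and uniformly on $d^+$ for each $d\in\Upsilon\cup\{0\}$. If $N(f_\alpha)\to N(f)$, then $\|f_\alpha-f\|_\infty\to0$.*
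2. *If $N(f+h_k)+N(f-h_k)\to2N(f)$, then the sequence $(h_k)$ is relatively norm compact.*

*Proof.* Fix $\epsilon>0$ and apply Lemma 2.1.

(1) Both $q_m$ and $N-2^{-m}q_m$ are weakly lower semicontinuous. Hence $q_m(f_\alpha)\to q_m(f)$, and so $\gamma(f_\alpha)\to\gamma(f)$. Also $Pf_\alpha\to Pf$ in norm, so $Qf_\alpha\to Qf$ uniformly on $\bigcup_{d\in D}d^+$. Lemma 2.1(1) gives $\limsup\|Qf_\alpha\|_\infty<2\epsilon$. Therefore $\limsup\|f_\alpha-f\|_\infty<3\epsilon$.

(2) The sequence is bounded. The quantities $q_n(f+h_k)+q_n(f-h_k)-2q_n(f)$ are non-negative, so they tend to zero for each $n$. By Lemma 2.1(2),
$$\limsup\|h_k-Ph_k\|_\infty\le2\gamma(f)+\|Qf\|_\infty<3\epsilon.$$
Since $P$ has finite rank, relative compactness follows. ∎

## 3. Bad points, $\mu$-functions and two operators

This section gives the elementary material that we need from Sections 2–4 of [7], in a form suited to our purposes.

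For $t\in\Upsilon$, let $E_t$ be the closed affine subspace of functions in $X$ that agree with $e_t$ outside $(t,\infty)$. These sets decrease as $t$ increases, and are disjoint for incomparable points. Given an equivalent norm and an affine map of the form $Lx=ax-g$, with $a>0$ and $g\in X$, put
$$\mu_L(t)=\inf\{\|Lx\|:x\in E_t\}.$$
This is a bounded increasing function. We write $\mu$ when $L$ is the identity.

Call a point *critical* for an increasing function $\rho$ if it is bad or belongs to an ever-branching set on which $\rho$ is constant.

**Lemma 3.1.** *Let $u$ be critical for $\rho$. There exist $e\in E_u$, with $0\le e\le1$, and non-empty finite sets $B_n\subseteq(u,\infty)$ such that $\max_{B_n}\rho\to\rho(u)$ and*
$$\|Le\|\le\limsup_n\max_{v\in B_n}\mu_L(v)$$
*for every $L$ as above. If $u$ is bad, we may take $e=e_u$.*

*Proof.* We choose antichains $B_n$ with $\#B_n\to\infty$ such that the averages $y_n$ of $\{e_v:v\in B_n\}$ converge uniformly. Their limit will be $e$.

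If $u$ is bad, as witnessed by $(v_n)$, take $B_n=\{v_{n+1},\dots,v_{2n}\}$; then $y_n\to e_u$. Otherwise start from $\{u\}$ and repeatedly replace each point by two incomparable points above it in the ever-branching set. Then $\#B_n=2^n$ and $\|y_{n+1}-y_n\|_\infty\le2^{-n}$.

For $v\in B_n$, choose $x_v\in E_v$ with $\|Lx_v\|<\mu_L(v)+1/n$. The functions $x_v-e_v$ $(v\in B_n)$ are disjointly supported and bounded independently of $n$. So the averages of the $x_v$ also converge to $e$, and convexity gives the inequality. ∎

**Proposition 3.2.** *If the norm is Kadec, then $\mu$ satisfies (a). If it is strictly convex, then $\mu$ satisfies (b) and (c).*

*Proof.* By Lemma 3.1, the infimum defining $\mu(u)$ is attained when $u$ is critical for $\mu$, and is attained at $e_u$ when $u$ is bad.

If $u$ is bad, there are distinct $v_n\in u^+$ and functions $x_n\in E_{v_n}$ with $\|x_n\|\to\|e_u\|$. The functions $x_n-e_u$ are bounded and disjointly supported, hence weakly null, but have supremum norm at least one. So the norm is not Kadec.

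A strictly convex norm attains its infimum on $E_s$ at most once. A failure of (c) at $s$ would give two minimizers of the form $e_u$. If $\mu$ were constant on an ever-branching set containing $s$, two incomparable points $v,w\succ s$ of that set would give minimizers in the disjoint sets $E_v$ and $E_w$. ∎

When constructing norms, we may suppose that **$\rho$ is continuous and takes values in $(\frac12,1)$**. To see this, first compose $\rho$ with an increasing homeomorphism onto that interval. Then define $\rho'(t)=\sup_{s\prec t}\rho(s)$ at limit points and $\rho'=\rho$ elsewhere. The function $\rho'$ is continuous, and $\rho'(t)\le\rho(t)\le\rho'(v)$ for $t\prec v$. A bad point for $\rho'$ is therefore bad for $\rho$, and the two functions agree there. They also agree on any ever-branching set where $\rho'$ is constant. It follows that each of (a), (b), (c) passes to $\rho'$.

With this normalization, put $\rho(0)=0$. For a good point $t$, the set $F_t=\{v\in t^+:\rho(v)=\rho(t)\}$ is finite, and we may choose $\delta_t\in(0,1]$ with $\rho(v)\ge\rho(t)+\delta_t$ for all $v\in t^+\setminus F_t$. Define
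$$
\begin{aligned}
Rf(v)&=\bigl(\rho(v)-\rho(v^-)\bigr)f(v)&&(v\in\Upsilon^+),\\
Sf(t)&=\frac{\delta_t}{1+\#F_t}\Bigl(f(t)-\sum_{v\in F_t}f(v)\Bigr)&&(t\text{ good}),
\end{aligned}
$$
and $Sf(t)=0$ for bad $t$.

Both operators have norm at most one for the supremum norms. Summing the jumps of $\rho$ along $(0,u]$ gives $\|Re_u\|_1\le1$. It also gives $\|Se_u\|_1\le2$, because $Se_u(t)\ne0$ requires either $t=u$, or $t\prec u$ with the successor of $t$ towards $u$ outside $F_t$. By density, $R$ maps $X$ into $c_0(\Upsilon^+)$ and $S$ maps $X$ into $c_0(\Upsilon)$.

**Lemma 3.3.** *Assume (b). If $f\in X$ and $f(s)\ne0$, there is $u\succeq s$ with $\rho(u)=\rho(s)$ such that $u$ is bad or $Sf(u)\ne0$.*

*Proof.* Suppose not, and let $T=\{t\succeq s:\rho(t)=\rho(s),\ f(t)\ne0\}$. Given $t\in T$, take a maximal element $w$ of the compact set
$$\{w\succeq t:\rho(w)=\rho(t),\ f(w)=f(t)\}.$$
Then $0\ne f(w)=\sum_{v\in F_w}f(v)$, and no summand equals $f(w)$. At least two summands are therefore non-zero. This shows that $T$ is ever-branching, contrary to (b). ∎

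## 4. LUR renormings

The construction in this section uses Troyanski's method [11] of selecting finite-dimensional approximations by an operator into $c_0$; see [9] for the general theory. The Stone–Weierstrass theorem supplies the approximations, so no renorming theorem for ordinals is needed.

**Theorem 4.1.** *The following are equivalent:*

1. *$X$ has an equivalent LUR norm;*
2. *$X$ has an equivalent weakly LUR norm;*
3. *some increasing function on $\Upsilon$ satisfies (a) and (b).*

Assume (3). Let $I$ be the disjoint union of $\Upsilon$ and $\Upsilon^+$, and let $J=(S,R):X\to c_0(I)$. By Lemma 3.3, $J$ is injective. Put $\tau(i)=t$ when $i$ is the coordinate $t$ of $S$, and $\tau(i)=v^-$ when $i$ is the coordinate $v$ of $R$. For $H\subseteq I$, let $Z_H$ be the algebra generated by $\{e_{\tau(i)}:i\in H\}$. It is finite-dimensional when $H$ is finite.

**Lemma 4.2.** *If $H=\{i:Jf(i)\ne0\}$, then $f\in\overline{Z_H}$.*

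*Proof.* Put $\Gamma=\tau(H)$. By Lemma 3.3, $f(s)=0$ whenever $\Gamma\cap[s,\infty)$ is empty. To apply the Stone–Weierstrass theorem, it remains to show that $f(s)=f(t)$ whenever
$$\Gamma\cap[s,\infty)=\Gamma\cap[t,\infty)\ne\emptyset.$$
Such points are comparable, say $s\prec t$. Let $r\in[s,t)$ and let $v\in r^+$ satisfy $v\preceq t$. The set $\Gamma$ misses $[w,\infty)$ for every other $w\in r^+$, so $f(w)=0$ for these $w$. Also $r\notin\Gamma$, so $Sf(r)=Rf(v)=0$. If $v\in F_r$, this gives $f(r)=f(v)$; otherwise it gives $f(r)=0=f(v)$. By continuity and transfinite induction, $f$ is constant on $[s,t]$. ∎

*Proof of Theorem 4.1.* (3)⇒(1). Write $p_G(g)$ for the distance from $g$ to $Z_G$ in the supremum norm. Define seminorms and an equivalent norm by
$$\theta_{m,l}(g)=\sup_{\#G\le m}\Bigl(\sum_{i\in G}|Jg(i)|+\frac{p_G(g)}l\Bigr),$$
$$\|g\|^2=\|g\|_\infty^2+\|Jg\|_{\rm Day}^2+\sum_{m,l\ge1}2^{-m-l}\theta_{m,l}(g)^2.$$
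Suppose that $f\ne0$ and $2\|f\|^2+2\|f_k\|^2-\|f+f_k\|^2\to0$. Every seminorm $p$ satisfies
$$2p(f)^2+2p(g)^2-p(f+g)^2\ge(p(f)-p(g))^2.$$
Applying this term by term, we see that $f$ and the $f_k$ have a common uniform bound $M$, that $\theta_{m,l}(f_k)\to\theta_{m,l}(f)$ for all $m,l$, and that $Jf_k\to Jf$ in norm.

Given $\epsilon>0$, Lemma 4.2 provides $\alpha>0$ such that $H=\{i:|Jf(i)|\ge\alpha\}$ is non-empty and $p_H(f)<\epsilon$. Put $m=\#H$, and choose $\eta\in(0,\alpha]$ with $|Jf|\le\alpha-\eta$ outside $H$. Then
$$\sum_{i\in G}|Jf(i)|\le\sum_{i\in H}|Jf(i)|-\eta\qquad(G\ne H,\ \#G\le m).$$
For large $k$ the same holds for $f_k$, with $\eta/2$ in place of $\eta$. If $l>2M/\eta$, the suprema defining $\theta_{m,l}(f)$ and $\theta_{m,l}(f_k)$ are then both attained at $H$. It follows that $p_H(f_k)\to p_H(f)<\epsilon$. Thus $(f_k)$ is relatively compact. Since $J$ is injective, its only cluster point is $f$.

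(1)⇒(2) is immediate. For (2)⇒(3) we follow [7]. A weakly LUR norm is strictly convex, so its function $\mu$ satisfies (b). Let
$$\nu(t)=\sup\{\mu(s):s\prec t,\ s\text{ is bad for }\mu\},$$
with $\sup\emptyset=0$. If $u$ is bad for $\mu$, then $\nu(u)<\mu(u)$. Otherwise there would be bad points $s_n\prec u$ with
$$\|e_{s_n}\|=\mu(s_n)\to\mu(u)=\|e_u\|,\qquad \|e_{s_n}+e_u\|\ge2\mu(s_n).$$
This would force $e_{s_n}\to e_u$ weakly, which evaluation at $u$ rules out.

Since $\nu\ge\mu(u)$ on $u^+$, such a point $u$ is good for $\mu+\nu$. Adding the increasing function $\nu$ to $\mu$ also preserves good points and property (b). Hence $\mu+\nu$ satisfies (a) and (b). ∎

## 5. Strictly convex renormings

The injection into $c_0$ below is that of [7]. The passage from strict convexity to MLUR, on the other hand, now makes no use of an increasing function.

**Theorem 5.1.** *The following are equivalent:*

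1. *$X$ has an equivalent strictly convex norm;*
2. *$X$ has an equivalent MLUR norm;*
3. *some increasing function on $\Upsilon$ satisfies (b) and (c);*
4. *there is a bounded linear injection of $X$ into some $c_0(I)$.*

*Proof.* (1)⇒(2). If $\|\cdot\|_0$ is strictly convex, so is $\|\cdot\|=N+\|\cdot\|_0$. Suppose that $\|f\pm h_k\|\to\|f\|$. The triangle inequality for the two summands gives $N(f+h_k)+N(f-h_k)\to2N(f)$. By Proposition 2.2, $(h_k)$ is relatively compact. Each cluster point $h$ satisfies $\|f\pm h\|=\|f\|$, and is therefore zero.

(2)⇒(1) is immediate, and (1)⇒(3) is Proposition 3.2.

(3)⇒(4). Suppose that $Rf=Sf=0$ but $f\ne0$, and take $t$ minimal with $f(t)\ne0$. By continuity $t\in\Upsilon^+$. Put $s=t^-$. Since $Rf(t)=0$, we have $\rho(s)=\rho(t)$; in particular $s\in\Upsilon$, and $f(s)=0$. Lemma 3.3 gives a bad point $u\succeq t$ with $\rho(u)=\rho(s)$, so $s$ is good by (c). Now $Sf(s)=0$ implies that $f$ is non-zero at a second point of $F_s$. Applying Lemma 3.3 there produces a second bad point, contrary to (c). So $(S,R)$ is injective.

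(4)⇒(1). If $J$ is such an injection, $\|f\|_\infty+\|Jf\|_{\rm Day}$ is strictly convex. ∎

## 6. Kadec renormings

By Proposition 2.2, all that remains in constructing a Kadec norm is to obtain uniform convergence on each set of immediate successors. The operator $R$ provides this.

**Theorem 6.1.** *The space $X$ has an equivalent Kadec norm if and only if some increasing function $\rho$ on $\Upsilon$ has no bad points. With $\rho$ normalized as in Section 3, one such norm is*
$$\|f\|=N(f)+\|Rf\|_{\rm Day}.$$

*Proof.* Necessity is Proposition 3.2. For sufficiency, let $f_\alpha\to f$ weakly and $\|f_\alpha\|\to\|f\|$. Both summands are weakly lower semicontinuous, so $N(f_\alpha)\to N(f)$ and $\|Rf_\alpha\|_{\rm Day}\to\|Rf\|_{\rm Day}$. Since Day's norm is Kadec, $Rf_\alpha\to Rf$ uniformly.

For $d\in\Upsilon$, the weights $\rho(v)-\rho(d)$ are at least $\delta_d$ for all but finitely many $v\in d^+$. For $d=0$ they all exceed $\frac12$. Hence $f_\alpha\to f$ uniformly on every $d^+$, and Proposition 2.2(1) completes the proof. ∎

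## 7. Fréchet-differentiable renormings

A *Talagrand operator* is a bounded linear map $T:X\to c_0(\Upsilon\times M)$, for some set $M$, such that for each $f\ne0$ there is a pair $(t,m)$ with $|f(t)|=\|f\|_\infty$ and $Tf(t,m)\ne0$. Smoothness of a norm always means smoothness away from the origin.

**Theorem 7.1.** *The following are equivalent:*

1. *$X$ has an equivalent $C^\infty$ norm;*
2. *$X$ has an equivalent Fréchet-differentiable norm;*
3. *some increasing function on $\Upsilon$ satisfies (a) and (b);*
4. *$X$ admits a Talagrand operator.*

The implication (1)⇒(2) is trivial. In proving (2)⇒(3) we keep Haydon's idea of adding successive jumps to a function, each chosen by an optimization in one variable.

*Proof of (2)⇒(3).* Let $\|\cdot\|\ge\|\cdot\|_\infty$ be an equivalent Fréchet-differentiable norm. A *labelled antichain* is an antichain $A\subseteq\Upsilon\cup\{0\}$ in which each point carries an affine map $L$ of the kind considered in Section 3.

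Given rationals $\delta\ge0$ and $r$, form a new labelled antichain $A[\delta,r]$ as follows. For each $s\in A$, with label $L$, put
$$L'x=Lx+\delta(x-e_s).\tag{7.1}$$
Replace $s$ by the minimal elements of $\{t\succ s:\mu_{L'}(t)>r\}$, and give them the label $L'$.

Start from $\{0\}$, labelled by the identity, and list as $A_1,A_2,\dots$ the labelled antichains obtained by finite sequences of these operations, including the empty sequence. Let $\chi_j$ and $\chi_j'$ be the indicator functions on $\Upsilon$ of $\bigcup_{s\in A_j}[s,\infty)$ and $\bigcup_{s\in A_j}(s,\infty)$, respectively. We show that the increasing function
$$\rho=\sum_j2^{-j}(\chi_j+\chi_j')$$
has no critical points, which is (3).

Suppose that $u$ is critical, and take $e$ and $B_n$ from Lemma 3.1. Since $\max_{B_n}\rho\to\rho(u)$, for each $j$ we have
$$\chi_j=\chi_j(u)\ \text{ and }\ \chi_j'=\chi_j'(u)\quad\text{on }B_n\text{, for all large }n.\tag{7.2}$$

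**Claim.** *Let $s\prec u$ have label $L$ in some $A_i$. Let $\delta\ge0$ be rational, define $L'$ by (7.1), and let $\eta>0$. Then some $s'\prec u$ has label $L'$ in some $A_j$ and satisfies $\mu_{L'}(s')>\|L'e\|-\eta$.*

Choose a rational $r$ with $\|L'e\|-\eta<r<\|L'e\|$, and let $A_j=A_i[\delta,r]$. By Lemma 3.1, infinitely many $B_n$ contain a point $v$ with $\mu_{L'}(v)>r$, and hence with $\chi_j(v)=1$. By (7.2), $\chi_j(u)=1$. Therefore $\chi_j'=1$ on $(u,\infty)$, and (7.2) gives $\chi_j'(u)=1$. So some $s'\in A_j$ lies strictly below $u$. It arose from $s$, the only point of $A_i$ below $u$, and the Claim follows.

We now define points $s_n\prec u$ with labels $L_n$, starting from $s_0=0$ and the identity. Given $s_n$ and $L_n$, put
$$x_n=L_ne,\qquad h_n=e-e_{s_n}.$$
Then $\|h_n\|\ge\|h_n\|_\infty=h_n(u)=1$, so the continuous function $\delta\mapsto\|x_n+\delta h_n\|-\delta/2$ is bounded below on $[0,\infty)$. Choose a rational $\lambda_n\ge0$ such that
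$$\|x_n+\lambda_nh_n\|-\tfrac12\lambda_n\le\|x_n+\delta h_n\|-\tfrac12\delta+2^{-n}\qquad(\delta\ge0).\tag{7.3}$$
Apply the Claim with $\delta=\lambda_n$ and $\eta=2^{-n-1}$ to obtain $s_{n+1}$ and $L_{n+1}$. Thus $x_{n+1}=x_n+\lambda_nh_n$.

For $n\ge1$, the line $e+\mathbb Rh_n$ lies in $E_{s_n}$, and $L_n$ maps it onto $x_n+\mathbb Rh_n$. Hence
$$\|x_n-\delta h_n\|\ge\mu_{L_n}(s_n)>\|x_n\|-2^{-n}.\tag{7.4}$$
Taking $\delta=0$ in (7.3) and summing, we get
$$1+\sum_{i<n}\lambda_i=x_n(u)\le\|x_n\|\le\|e\|+\tfrac12\sum_{i<n}\lambda_i+2.$$
So $\sum\lambda_i<\infty$, and $(x_n)$ converges in norm to some $x$ with $x(u)\ge1$. By (7.3) and (7.4), for every $\delta>0$,
$$\liminf_n\bigl(\|x+\delta h_n\|+\|x-\delta h_n\|-2\|x\|\bigr)\ge\tfrac12\delta.$$
Since $(h_n)$ is bounded, this contradicts Fréchet differentiability at $x$. ∎

*Proof of (3)⇒(4).* We use the operator of [7]. For each level set $U$ of $\rho$, put $U_0=U$, obtain $U_{\alpha+1}$ by removing from $U_\alpha$ those $t$ for which $U_\alpha\cap[t,\infty)$ is totally ordered, and take intersections at limit stages. By (b), each point $t$ is removed at some stage $i(t)$. The function $i$ is decreasing on each level set, and at most one $v\in F_t$ has $i(v)=i(t)$.

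Call $(s,u)$ *special* if $s=u$, or if $\rho(s)=\rho(u)$ and some $v\in F_s$ satisfies $v\preceq u$ and $i(v)<i(s)$. For fixed $u$ there are only finitely many such $s$, since the ordinals admit no infinite strictly decreasing sequence. So we obtain an operator $T:X\to c_0(\Upsilon\times\Upsilon)$ by setting $Tf(s,u)=Sf(u)$ for special pairs and $Tf(s,u)=0$ otherwise.

Given $f\ne0$, take $s$ maximal with $|f(s)|=\|f\|_\infty$. If $Sf(s)\ne0$, then $Tf(s,s)\ne0$. Otherwise $f(s)=\sum_{v\in F_s}f(v)$, and by maximality at least two summands are non-zero. One of the corresponding points $v$ has $i(v)<i(s)$. Lemma 3.3, applied at $v$, gives $u$ with $(s,u)$ special and $Sf(u)\ne0$. ∎

The last implication is a theorem of Haydon [6]. We give a direct proof by generalized Orlicz functions, a method used in [5] and [2].

*Proof of (4)⇒(1).* Let $\phi:\mathbb R\to[0,\infty)$ be a convex $C^\infty$ function that vanishes on $(-\infty,0]$ and tends to infinity at $+\infty$. Define
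$$\Phi(f)=\sum_{k\ge1}\ \sum_{(t,m)}\ \sum_{a,b=\pm1}\phi\bigl(4^k(af(t)-1)+2^kb\,Tf(t,m)\bigr).$$
This function is even, convex and lower semicontinuous, and $\Phi(0)=0$. If $\|f\|_\infty\ge1$, then $\Phi(f)=\infty$, because for a suitable pair $(t,m)$ there are terms at least as large as $\phi(2^k|Tf(t,m)|)\to\infty$.

Now let $\|f\|_\infty<1-2\eta$, with $\eta>0$. On the neighbourhood of $f$ where $\|g\|_\infty<1-2\eta$ and $\|Tg-Tf\|_\infty<\eta$, a term of $\Phi(g)$ can be non-zero only if $|Tf(t,m)|>2^k\eta$. This holds for only finitely many $(k,t,m)$. Thus $\Phi$ is $C^\infty$ on the open unit ball of the supremum norm.

The set $\{\Phi\le1\}$ is therefore a closed, convex, symmetric neighbourhood of zero contained in that open ball. It is the unit ball of an equivalent norm, whose value at $f\ne0$ is the unique $\lambda>0$ with $\Phi(f/\lambda)=1$. By convexity, $\Phi'(g)g\ge1$ whenever $\Phi(g)=1$. The implicit function theorem now shows that this norm is $C^\infty$. ∎
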